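\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cost}{\mathcal C}
\newcommand{\en}{\mathcal E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sW}{\mathsf W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\de}{\coloneqq}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
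\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Exact logarithmic asymptotics for the left tail\\ of the subcritical derivative martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an equivalent for the logarithm of the left tail of the derivative martingale in the whole subcritical phase, both for the Gaussian branching random walk and for Gaussian multiplicative chaos in any dimension. For the chaos, this establishes the exponent conjectured by Lacoin, Rhodes and Vargas and gives the exact dependence of the leading constant on the field.
\end{abstract}

\section{Introduction}

Multiplicative cascades and Gaussian multiplicative chaos (GMC) \cite{Kah} are the random measures obtained by exponentiating a branching random walk (BRW) and a log-correlated Gaussian field. Their derivatives with respect to the inverse temperature are signed objects. In the continuum, the derivative is the potential term of the quantum Mabuchi theory of Lacoin, Rhodes and Vargas \cite{LRV}, whose construction requires a very thin left tail. The subject of this paper is the precise size of that tail.

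Let $\mathbb T=\bigcup_{n\ge0}\{0,1\}^n$, let $(G_v)_{v\in\mathbb T}$ be independent standard Gaussian variables and set $X_u\de\sum_{\varnothing<v\le u}G_v$. For $0<\beta<\beta_c\de\sqrt{2\log2}$, the martingales
\[
W_n\de\frac1{2^n}\sum_{|u|=n}\e^{\beta X_u-\frac{\beta^2}2n},\qquad
Z_n\de\frac1{2^n}\sum_{|u|=n}(X_u-\beta n)\,\e^{\beta X_u-\frac{\beta^2}2n}
\]
converge almost surely and in $L^1$ \cite{Big}. We call their limits $W$ and $Z$. Analogous variables exist for a log-correlated field in $\R^d$, with $\beta_c=\sqrt{2d}$. In both settings we put
\[
\gamma\de\Big(\frac{\beta_c}\beta\Big)^2,\qquad q\de\frac\gamma{\gamma-1}.
\]

Conjecture 1 of \cite{LRV} predicts that $-\log\p(Z<-x)$ is of order $x^\gamma$ for the derivative of a subcritical GMC. That paper proves a sub-Gaussian bound when $\beta<\beta_c/2$. For the BRW, Bonnefont and Vargas \cite{BV} obtained the conjectured lower bound on the probability for all $\beta<\beta_c$ and the upper bound for $\beta<\beta_c/2$. Chen, Huang and Ma \cite{CHM} extended the upper bound to all $\beta<\beta_c$. The constants in these two bounds do not match. The continuous case is listed as open in \cite{CHM} and in \cite{Hua}, where the tails of a related ratio of two chaos measures are estimated up to an arbitrarily small loss in the exponent.

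\subsection{Results}

Our first result closes the gap between the two bounds for the BRW.

\begin{thm}\label{tree}
For every $\beta\in(0,\sqrt{2\log2})$, there is a continuous, positive, $\frac{\beta^2}2$-periodic function $\Psi$ such that
\[
\log\p(Z<-x)\sim-x^\gamma\,\Psi(\log x)\qquad\text{as }x\to\infty.
\]
The function $I(x)=x^\gamma\Psi(\log x)$ is convex and is given by \eqref{defI}.
\end{thm}

The main result concerns the continuum. Let $D\subset\R^d$ be open and let $\Gamma$ be a centered Gaussian field on $D$ with covariance
\begin{equation}\label{cov}
\log\frac1{|x-y|}+g(x,y),\qquad g\in H^{s_0}_{\rm loc}(D\times D)\ \text{ for some }s_0>d.
\end{equation}
Call $f$ \emph{admissible} if it is nonnegative, Riemann integrable and compactly supported, with $\int f>0$. The indicator of a ball is an example. For such an $f$ supported in $D$, let $W_\alpha(f)$ be its integral against the chaos $\e^{\alpha\Gamma-\frac{\alpha^2}2\E\Gamma^2}\dd x$, and set
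\[
Z(f)\de\lim_{\alpha\to\beta}\frac{W_\alpha(f)-W_\beta(f)}{\alpha-\beta}.
\]
The limit exists in $L^1$. We check this along the way; see \cite{JSW,Lac,Jeg} for more on the dependence of GMC on its parameter. In particular, $Z(f)$ is the limit of the derivative martingale for any martingale approximation of $\Gamma$ by continuous Gaussian fields.

\begin{thm}\label{gmc}
For every $d\ge1$ and $\beta\in(0,\sqrt{2d})$, there is a constant $c_{d,\beta}\in(0,\infty)$ such that, for every field satisfying \eqref{cov} and every admissible $f$ supported in $D$,
\[
\lim_{x\to\infty}\frac{\log\p(Z(f)<-x)}{x^\gamma}
=-c_{d,\beta}\bigg(\int f(y)^q\,\e^{q\frac{\beta^2}2g(y,y)}\dd y\bigg)^{1-\gamma}.
\]
\end{thm}

The proof also gives the following integrability property. It was obtained in \cite{LRV} for $\beta<\beta_c/2$ and in \cite{CHM} for the BRW.

\begin{cor}\label{ratio}
In the setting of Theorem \ref{gmc}, $\E\big[\e^{-\lambda Z(f)/W_\beta(f)}\big]<\infty$ for every $\lambda>0$.
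\end{cor}

\begin{rem}
The conjecture in \cite{LRV} is phrased for fields with a smooth white noise decomposition. We use instead the Sobolev condition \eqref{cov} of \cite{JSW}. It holds for the planar Gaussian free field and for smooth star-scale invariant fields, and it allows degenerate fields, such as fields with zero average. The upper bound of order $x^\gamma$ in Section \ref{sec:unif} also applies directly to every white noise decomposition satisfying \eqref{bessel}.
\end{rem}

\begin{rem}
We obtain $\Psi$ and $c_{d,\beta}$ from variational formulas, not in closed form. We do not know whether $\Psi$ is constant.
\end{rem}

\section{A uniform bound on the Laplace transform}\label{sec:unif}

In this section $d$ is any real number larger than $\beta^2/2$, and $\gamma=2d/\beta^2$. The BRW corresponds to $d=\log2$. Set
\[
\kappa\de d-\frac{\beta^2}2=\frac dq,\qquad \phi_s(y)\de(y-\beta s)\,\e^{\beta y-\frac{\beta^2}2s}.
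\]
The function $\phi$ is space-time harmonic for Brownian motion, each $\phi_s$ is bounded below, and
\begin{equation}\label{scal}
\phi_{r+s}(\beta r+y)=\e^{\frac{\beta^2}2r}\phi_s(y).
\end{equation}
To a Laplace parameter $\lambda\ge1$ we always associate the time $t$ defined by $\lambda=\e^{\kappa t}$, so that $\lambda^q=\e^{dt}$.

\subsection{Heuristics}

In the scenario of \cite{LRV,BV}, the whole field is brought slightly below $\beta s$ at time $s$. This has an entropic cost of order $\e^{ds}$ and makes $-\lambda Z$ of order $\lambda\e^{\beta^2s/2}$. The two balance at $s=t$, where both equal $\lambda^q$. To rule out better scenarios, we write the Laplace transform as a control problem. A drift $b$ applied to the field at time $s$ costs at least $\e^{ds}b^2/2$ per unit volume. If each point is allowed to choose its own drift at this price, the spatial structure disappears. What remains is a control problem for one Brownian motion, which we bound with an explicit subsolution.

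\subsection{A one-dimensional estimate}

\begin{lem}\label{oned}
There are a constant $C$ and a bounded function $\omega\ge0$, tending to $0$ at $\pm\infty$, with the following property. Let $Y$ be an adapted process with $\mathrm dY_s=\mathrm dB_s+b_s\dd s$ on $[r,T]$, where $B$ is a Brownian motion for the filtration. Let $a$ be adapted and absolutely continuous, with values in $[1,2]$. Then
\[
\E[a_T\phi_T(Y_T)]\ge-\e^{\frac{\beta^2}2r}\,\E\,\omega(Y_r-\beta r)-C\e^{-\kappa r}\,\E\int_r^T\e^{ds}(b_s^2+\dot a_s^2)\dd s.
\]
\end{lem}

The proof cuts $\phi$ near a line of slope slightly larger than $\beta$, as in \cite{LRV}. It also subtracts a second exponential, as in the classical subsolutions of the KPP equation.

\begin{proof}
By \eqref{scal} we may take $r=0$. Fix $0<\theta<\min(\beta,\frac12)$ with $2\beta\theta+\theta^2\le\kappa$. Define the following functions of $(s,y)$:
\[
z=y-\beta s,\qquad m=\e^{\beta z+\frac{\beta^2}2s},\qquad k=\tfrac14\e^{\theta z-\theta^2s},\qquad v_0=m(z-k).
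\]
Then $mz=\phi_s(y)$ and $(\partial_s+\frac12\partial_y^2)v_0=\frac{\theta^2}2mk$. Let $\Omega=\{z\le1\}\cup\{k<z\}$ and $v=v_0\ind_\Omega$. Clearly $v\le\phi$.

On $\Omega$ we have $k\le1+|z|$, hence $|v_0|+|\partial_yv_0|\le C(1+|z|)m$. We also have $z\le2\theta s+C$ there, because $k<z$ implies $\e^{\theta z/2}\le C\e^{\theta^2s}$. Thus, on $\Omega$,
\[
(1+|z|)^2\,\frac mk=4(1+|z|)^2\e^{(\beta-\theta)z+(\frac{\beta^2}2+\theta^2)s}\le C\e^{\beta z^++(\frac{\beta^2}2+\theta^2)s}\le C\e^{ds},
\]
and therefore
\begin{equation}\label{sub}
v_0^2+(\partial_yv_0)^2\le C\e^{ds}\,mk\qquad\text{on }\Omega.
\end{equation}

Since $k<\frac12$ when $z\le1$, we have $v=v_0$ on $\{z<1\}$ and $v=v_0^+$ on $\{z>\frac12\}$. The formulas of It\^o and Tanaka give $\mathrm dv(s,Y_s)=\ind_\Omega\,\mathrm dv_0(s,Y_s)+\mathrm dL_s$ with $L$ nondecreasing. Hence
\begin{align*}
\mathrm d\big(a_sv(s,Y_s)\big)&\ge\mathrm dM_s+\ind_\Omega\Big(\frac{\theta^2}2mk-2|b_s|\,|\partial_yv_0|-|\dot a_s|\,|v_0|\Big)\mathrm ds\\
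&\ge\mathrm dM_s-C\e^{ds}(b_s^2+\dot a_s^2)\dd s,
\end{align*}
by \eqref{sub} and Young's inequality. Here $\mathrm dM=a\ind_\Omega\partial_yv_0\dd B$ has a bounded integrand on $[0,T]$. Taking expectations proves the lemma with $\omega=2v(0,\cdot)^-$.
\end{proof}

For every $\delta>0$, we thus get constants $r_\delta\ge0$ and $C_\delta$ such that, if $T\ge r=t+r_\delta$,
\begin{equation}\label{point}
\lambda\,\E\phi_T(Y_T)\ge-C_\delta\lambda^q\,\E\,\omega(Y_r-\beta r)-\delta\,\E\int_r^T\e^{ds}b_s^2\dd s.
\end{equation}
The weight $a$ provides a substitute for monotonicity, which $\phi_T$ lacks.

\begin{lem}\label{mono}
Let $Y$ and $Y'$ be driven by the same Brownian motion on $[t,T]$, with drifts $b$ and $b'$. If $Y'_T\le Y_T$, then
\[
\lambda\,\E\phi_T(Y'_T)\le2\lambda\,\E\phi_T(Y_T)+C\lambda^q+C\,\E\int_t^T\e^{ds}\big(b_s^2+b_s'^2\big)\dd s.
\]
\end{lem}

\begin{proof}
For $x\ge0$ we have $\phi_T(y-x)\le\e^{-\beta x}\phi_T(y)$. With $a_s=2-\e^{-\beta(Y_s-Y'_s)^+}$, this gives $\phi_T(Y'_T)\le2\phi_T(Y_T)-a_T\phi_T(Y_T)$. Since $|\dot a|\le\beta|b-b'|$, it remains to apply Lemma \ref{oned} with $r=t$.
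\end{proof}

\subsection{From one point to the whole field}

Let $B$ now be a cylindrical Brownian motion on a separable Hilbert space $\mathcal H$, with natural filtration $(\F_s)$. A \emph{control} is a progressively measurable $\mathcal H$-valued process $w$ with finite cost
\[
\cost(w)\de\frac12\,\E\int_0^\infty\|w_s\|^2\dd s.
\]
We use the Bou\'e--Dupuis formula \cite{BD,BuD}, in the version for unbounded functionals of \cite[Theorem 7]{Ust} and \cite[Theorem 2]{BG}. If $F(B)\in L^p$ for some $p>1$ and $\e^{-F(B)}$ has all moments, then
\begin{equation}\label{BD}
\log\E\,\e^{-F(B)}=\sup_w\Big\{-\E\,F\Big(B+\int_0^\cdot w_s\dd s\Big)-\cost(w)\Big\}.
\end{equation}
(An infinite time interval is reduced to a finite one by a deterministic time change.) We borrow from \cite{BG} the idea of applying it with the scale as time variable.

Let $x$ range over a $\sigma$-finite measure space, and let $(\rho_{s,x})$ be a measurable family of unit vectors of $\mathcal H$ such that
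\begin{equation}\label{bessel}
\int\langle\rho_{s,x},w\rangle^2\dd x\le\e^{-ds}\|w\|^2,\qquad w\in\mathcal H.
\end{equation}
Then $X_s(x)\de\int_0^s\langle\rho_{r,x},\mathrm dB_r\rangle$ is a Brownian motion for each $x$. A control adds to it the \emph{displacement} $U^w_s(x)\de\int_0^s\langle\rho_{r,x},w_r\rangle\dd r$. Suppose that $Y$ is adapted and has the same increments as $X+U^w$ after time $t$. Integrating \eqref{point} and using \eqref{bessel}, we get, for $0\le f\le1$ and $T-t$ larger than a constant depending on $\delta$,
\begin{equation}\label{stab}
\lambda\,\E\int f\phi_T(Y_T)\dd x\ge-C_\delta\lambda^q\int f\dd x-\delta\,\cost(w).
\end{equation}

\begin{prop}\label{unif}
There is $C=C(d,\beta)$ such that, if $0\le f\le1$ vanishes outside a set of finite measure, $\lambda\ge1$, and $h$ is an almost surely bounded $\F_t$-measurable function, then for all large $T$,
\[
\log\E\exp\Big(-\lambda\int f\phi_T(h+X_T)\dd x\Big)\le C\lambda^q\int f\dd x.
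\]
\end{prop}

\begin{proof}
Condition on $\F_t$, then apply \eqref{BD} and \eqref{stab} with $\delta=1$.
\end{proof}

By Fatou's lemma and a Chernoff bound, this already gives a left tail at most $C\e^{-cx^\gamma}$ in the whole subcritical phase.

\section{The branching random walk: proof of Theorem \ref{tree}}

As in \cite{BV,CHM}, we consider $Z^{[a]}\de\e^{\beta a}(Z+aW)$, the limit of the derivative martingale for the walk started at $a$. With $\mu\de\e^{\beta^2/2}=2^{1/\gamma}$, the branching property reads
\begin{equation}\label{branch}
Z^{[a]}=\Big(\frac\mu2\Big)^n\sum_{|u|=n}Z_u^{[a+X_u-\beta n]},
\end{equation}
where the $Z_u^{[\cdot]}$ are independent copies of $Z^{[\cdot]}$, independent of the first $n$ generations. For $\lambda\ge0$ and $x\in\R$, let
\[
\Lambda_a(\lambda)\de\log\E\,\e^{-\lambda Z^{[a]}},\qquad\Phi(\lambda)\de\sup_{a\in\R}\Lambda_a(\lambda),\qquad J(x)\de\sup_{\lambda\ge0}\big(\lambda x-\Phi(\lambda)\big).
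\]

Equip $\{0,1\}^{\mathbb N}$ with the uniform measure, take $\mathcal H=\ell^2(\mathbb T)$, and let $\rho_{s,x}$ be the indicator of the ancestor of $x$ in generation $\lceil s\rceil$. Then \eqref{bessel} holds with $d=\log2$, and at integer times $X$ is the BRW. Proposition \ref{unif} gives $\Phi(\lambda)\le C\lambda^q$ for $\lambda\ge1$, so $J(x)\ge cx^\gamma$ for large $x$. This recovers the upper bound of \cite{CHM}.

\subsection{Lower bound for the left tail}

For $y>0$, set $\bar I(y)\de\limsup_n-2^{-n}\log\p(Z<-\mu^ny)$.

\begin{lem}\label{treelow}
There is an absolute constant $C_0$ such that $\bar I(y)\le J(x)+C_0<\infty$ whenever $0<y<x$.
\end{lem}

\begin{proof}
Let $J_a(x)=\sup_{\lambda\ge0}(\lambda x-\Lambda_a(\lambda))$. Since $Z$ is unbounded below \cite[Theorem 1.1]{BV}, $J_0$ is finite. The convex envelope of $\inf_aJ_a$ is therefore finite and continuous on $\R$. Its Legendre transform equals $\Phi$ on $[0,\infty)$ and $+\infty$ elsewhere, so this envelope is $J$. We can thus find finitely many pairs $(a_i,x_i)$ and positive dyadic weights $\pi_i$ of sum $1$ such that
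\[
\sum_i\pi_ix_i>y,\qquad\sum_i\pi_iJ_{a_i}(x_i)\le J(x)+1.
\]
Choose $k\ge1$ with $2^k\pi_i\in\mathbb N$ for all $i$. Give the label $a(u)=a_i$ to a proportion $\pi_i$ of the vertices of generation $k$, and to all their descendants.

For $n\ge k$, let $\widehat\p$ be the law of the walk in which each particle $u$ of generation $n$ is placed exactly at $\beta n+a(u)$ and then evolves normally. Apply Cram\'er's theorem on half-lines \cite[Corollary 2.2.19]{DZ} to each group of labels in \eqref{branch}. This gives
\[
\widehat\p(Z<-\mu^ny)\ge\exp\big(-2^n(J(x)+1+o(1))\big).
\]

Let $\p'$ be the law obtained from $\p$ by adding $\beta n+a(u)$ to $G_u$ for $|u|=k$. Generation $n+1$ has the same mean under $\widehat\p$ and $\p'$. Its covariance is $\Id$ under $\widehat\p$, and under $\p'$ it is the covariance $\Sigma_{n+1}\ge\Id$ of the BRW. The ratio of the two densities is thus at most $(\det\Sigma_{n+1})^{1/2}$, which is bounded by $\e^{C2^n}$ \cite[Lemma A.2]{BV}. Now $Z$ is a function of generation $n+1$ and of the later increments. By the Cameron--Martin formula and H\"older's inequality, for every $p>1$,
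\[
\widehat\p(Z<-\mu^ny)\le\e^{C2^n}\p'(Z<-\mu^ny)\le\e^{C2^n+O(n^2)}\,\p(Z<-\mu^ny)^{1/p}.
\]
Let $n\to\infty$ and then $p\to1$.
\end{proof}

\subsection{Upper bound and conclusion}

Conditioning on the first generation in \eqref{branch} gives $\Phi(\lambda)\le2\Phi(\mu\lambda/2)$, hence $J(\mu x)\ge2J(x)$. We may therefore define, for $x>0$, the nondecreasing limit
\begin{equation}\label{defI}
I(x)\de\lim_{n\to\infty}2^{-n}J(\mu^nx).
\end{equation}
The function $I$ is convex, $I(\mu x)=2I(x)$ and $I(x)\ge cx^\gamma$. The Chernoff bound $\p(Z<-x)\le\e^{-J(x)}$ yields
\[
\liminf_{n\to\infty}-2^{-n}\log\p(Z<-\mu^nx)\ge I(x).
\]
In particular $I\le\bar I<\infty$, so $I$ is continuous. For $y<x$, Lemma \ref{treelow} gives
\[
\bar I(y)=2^{-k}\bar I(\mu^ky)\le2^{-k}\big(J(\mu^kx)+C_0\big)\xrightarrow[k\to\infty]{}I(x).
\]
Hence $-2^{-n}\log\p(Z<-\mu^nx)\to I(x)$. These functions of $x$ are monotone and their limit is continuous, so the convergence is uniform on $[1,\mu]$. Theorem \ref{tree} follows with $\Psi(s)=\e^{-\gamma s}I(\e^s)$.\qed

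\section{The continuous case: proof of Theorem \ref{gmc}}

Here $d$ is the dimension. Since there is no branching property, we define the constant through controls confined to a cube, which we call blocks. Blocks can be placed side by side, and this gives the lower bound. For the upper bound, we cut an arbitrary control into blocks at negligible loss. We do both for a reference field, and then transfer the result to $\Gamma$.

\subsection{The reference field}

Fix a smooth radial function $\rho\ge0$, supported in $B(0,\frac12)$, with $\|\rho\|_2=1$. Take $\mathcal H=L^2(\R^d)$ and $\rho_{s,x}(z)=\e^{ds/2}\rho(\e^s(x-z))$. As $\|\rho\|_1\le1$, Young's inequality gives \eqref{bessel}. The fields $X_s$ are smooth. Their limit $X$ is a star-scale invariant field with covariance $K_*(x-y)$, where $K_*=-\log|\cdot|+g_*$ is compactly supported and $g_*$ is smooth. The spectral density of $X-X_r$ is
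\begin{equation}\label{spec}
S_r(\xi)=\int_r^\infty\e^{-ds}\hat\rho(\e^{-s}\xi)^2\dd s\asymp(\e^r+|\xi|)^{-d},
\end{equation}
uniformly in $r\ge0$ and $\xi$. Given $r_0\ge0$ and $a\ge0$, we write $X^a\de X+(a-1)X_{r_0}$.

\paragraph{Steering.} Let $h\in H^d(\R^d)$ be $\F_r$-measurable. The control $\hat w_s=\ind_{s>r}\,\e^{-ds/2}\hat\rho(\e^{-s}\cdot)\,\hat h/S_r$ has displacement $U^w_\infty=h$. By \eqref{spec} and the Cauchy--Schwarz inequality,
\begin{equation}\label{steer}
\cost(w)\le C\,\E\big[\e^{dr}\|h\|_2^2+\|h\|_2\|h\|_{H^d}\big].
\end{equation}
For $\chi\in C_c^\infty$ and $r-1\le r'\le r$, the displacement $-\chi(X_r-X_{r'})$ can thus be produced at cost at most $C_\chi\e^{dr}$. Summing such layers, with the triangle inequality for $\cost^{1/2}$, we obtain:
\begin{equation}\label{pin}
-\chi(X_\sigma-X_{r_0})\ \text{ is produced by a control acting after time $r_0$, of cost at most }C_\chi\e^{d\sigma}.
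\end{equation}

\paragraph{The derivative as a function of the field.} For a random distribution $\Xi$, let $\Xi^{(\ep)}$ be its convolution with a fixed mollifier at scale $\ep$. Whenever the limits exist in probability, set
\[
\sW_\alpha(\mathrm dx;\Xi)\de\lim_{\ep\to0}\e^{\alpha\Xi^{(\ep)}(x)-\frac{\alpha^2}2\Var X^{(\ep)}(x)}\dd x,\qquad
\sZ(f;\Xi)\de\lim_{\alpha\to\beta}\frac{\sW_\alpha(f;\Xi)-\sW_\beta(f;\Xi)}{\alpha-\beta}.
\]
The normalization does not depend on the law of $\Xi$, so these definitions are preserved by absolutely continuous changes of law. For any random continuous function $h$, we have $\sW_\alpha(f;\Xi+h)=\sW_\alpha(f\e^{\alpha h};\Xi)$. If $h$ is moreover $\F_r$-measurable, Lemma \ref{conv} gives
\begin{equation}\label{mart}
\sZ(f;X+h)=\lim_{T\to\infty}\int f\phi_T(h+X_T),\qquad\E[\sZ(f;X+h)\mid\F_r]=\int f\phi_r(h+X_r).
\end{equation}

\subsection{Blocks and the constant}

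All cubes have sides parallel to the axes. For a function $h$ on a cube $Q$, let $h_Q$ be the function on $[0,1]^d$ obtained by translating and dilating the variable. A \emph{block} consists of
\begin{itemize}
\item a cube $Q$, a parameter $\lambda\ge1$ and times $0\le\sigma\le T$;
\item a deterministic smooth function $h$ supported in the interior of $Q$;
\item a control $w$ that depends only on the increments of $B$ after time $\sigma$, and such that $w_s(z)=0$ unless $s\in[\sigma,T]$ and $B(z,\e^{-\sigma})\subset Q$.
\end{itemize}
Note that $U^w$ vanishes outside $Q$. The \emph{yield} of the block is
\[
\frac1{\lambda^q|Q|}\Big(-\lambda\,\E\int_Q\phi_T\big(\beta\sigma+h+X_T-X_\sigma+U^w_T\big)\dd x-\cost(w)\Big).
\]
It does not change if $T$ is increased. The block is \emph{$\ep$-light} if
\[
\e^{d\sigma}|Q|+\|h_Q\|_{H^d}^2\le\ep\,\lambda^q|Q|.
\]
Blocks can be translated. They can also be rescaled: contract space by $\e^{-r}$, shift time by $r$, transport the noise and the control by the corresponding isometry of $L^2$, and multiply $\lambda$ by $\e^{\kappa r}$. This preserves $\lambda^q|Q|$, $\e^{d\sigma}|Q|$, $h_Q$ and the cost. By \eqref{scal}, it preserves the yield as well.

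If $\ep\le1$, an $\ep$-light block has $\sigma\le t$. Then \eqref{stab} with $\delta=\frac12$ shows that its yield is at most a constant $C(d,\beta)$, and that
\begin{equation}\label{blockcost}
\cost(w)\le C\lambda^q|Q|\quad\text{if the yield is nonnegative.}
\end{equation}
Blocks with $h=0$ and $w=0$ have yield $0$. Let $\pp_\ep$ be the supremum of the yields of $\ep$-light blocks, and define
\[
\pp\de\lim_{\ep\downarrow0}\pp_\ep=\inf_{\ep>0}\pp_\ep\in[0,\infty).
\]

\subsection{Lower bound for the Laplace transform}

The functions $\nu_j$ in the next statement are only needed for degenerate fields.

\begin{prop}\label{low}
Let $f$ be admissible, $r_0\ge0$, $\delta>0$ and $\nu_1,\dots,\nu_m\in L^2(\R^d)$. For all large $\lambda$ there is a control $w$, acting after time $r_0$, whose displacement $U=U^w_\infty$ is continuous, vanishes on $\{f=0\}$, and satisfies
\[
-\lambda\,\E\,\sZ(f;X^0+U)-\cost(w)\ge\Big(\pp\int f^q-\delta\Big)\lambda^q,\qquad
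\lim_{\lambda\to\infty}\p\Big(\max_j|\langle U,\nu_j\rangle|>\delta\log\lambda\Big)=0.
\]
\end{prop}

\begin{proof}
\emph{Construction.} Let $\eta>0$. Choose finitely many cubes $\Delta_i$, constants $c_i>0$, and functions $\chi_i\in C_c^\infty$ with disjoint supports, such that
\[
\ind_{\Delta_i}\le\chi_i\le1,\qquad f\ge c_i\text{ on }\supp\chi_i,\qquad\sum_ic_i^q|\Delta_i|>\int f^q-\eta.
\]
Let $\zeta\ge0$ be smooth, $\mathbb Z^d$-periodic, of mean $1$, and supported in small cubes around the lattice points. Set $\theta_i=\chi_i\cdot(1-\zeta(n\,\cdot))\le\chi_i$. As $n\to\infty$, $\theta_i\to0$ weakly in $L^2$. We can therefore fix $\zeta$, and then $n$, so that two things hold. First, $\frac\beta\kappa\sum_i|\langle\theta_i,\nu_j\rangle|\le\delta/2$ for all $j$. Second, $\theta_i=1$ on a Jordan measurable set $\Delta_i'\subset\Delta_i$, with $\sum_ic_i^q|\Delta_i'|>\int f^q-\eta$.

Take $\ep\le1$ and an $\ep$-light block with yield at least $\max(\pp-\eta,0)$. For each $i$, rescale it so that its parameter is $c_i\lambda$. Its starting time becomes $\sigma_i=\kappa^{-1}\log\lambda+O(1)$ and its side tends to $0$. Put a translated copy in each cube of the corresponding grid that is contained in $\Delta_i'$. Let $h$ and $w'$ be the sums of the functions and of the controls of all these copies. Their supports are disjoint, so their costs add up. Let $w''$ be the control, acting after time $r_0$, that \eqref{steer} and \eqref{pin} provide for the displacement
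\[
V=h+\sum_i\big(\beta\sigma_i\theta_i-\chi_i(X_{\sigma_i}-X_{r_0})\big).
\]
We take $w=w'+w''$, so that $U=U_\infty^{w'}+V$.

\emph{Cost.} If $h_i$ is the part of $h$ in $\Delta_i$, scaling and lightness give
\[
\|h_i\|_2\|h_i\|_{H^d}\le C\frac{|\Delta_i|}{|Q|}\|h_Q\|_{H^d}^2\le C\ep\lambda^q,\qquad\e^{d\sigma_i}\le C\ep\lambda^q,
\]
where $Q$ is any of the cubes used in $\Delta_i'$. Also $\|h\|_2=O(1)$, and the terms $\beta\sigma_i\theta_i$ cost $O(\log^2\lambda)$. So $\cost(w'')\le C\ep\lambda^q$ for large $\lambda$, where $C$ depends neither on $\ep$ nor on the block. With \eqref{blockcost} we get $\cost(w)\le\cost(w')+C\sqrt\ep\,\lambda^q$.

\emph{Gain.} The displacement $U$ is $\F_T$-measurable for some finite $T$. The negative part of $\sZ(f;X^0+U)$ is integrable, by Proposition \ref{unif} and by \eqref{BD} applied to $-\sZ(f;X^0)^-$. Hence \eqref{mart} gives
\[
\E\,\sZ(f;X^0+U)=\int f(x)\,\E\phi_T\big(X_T(x)-X_{r_0}(x)+U(x)\big)\dd x.
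\]
If $x\in\supp\chi_i$ is not in a block, the argument of $\phi_T$ is Gaussian, and the expectation has the sign of
\[
\sigma_i\theta_i(x)+(1-\chi_i(x))^2(\sigma_i-r_0)-\sigma_i\le0.
\]
It is also nonpositive outside the supports of the $\chi_i$. On the blocks in $\Delta_i'$, the argument of $\phi_T$ is the one in the definition of the yield. There, $(c_i\lambda)^{1-q}\,\E\phi_T$ is a fixed, locally integrable, periodic function, rescaled to a period that tends to $0$. When it is integrated against the bounded function $f$, we may replace it by its mean, up to an error $o(1)$. This mean is nonpositive and $f\ge c_i$. Consequently,
\[
-\lambda\,\E\,\sZ(f;X^0+U)-\cost(w')\ge\Big((\pp-\eta)\sum_ic_i^q|\Delta_i'|-o(1)\Big)\lambda^q.
\]
Choosing $\eta$ and then $\ep$ small proves the first claim.

For the second, note that $\|h\|_2$, $\E\|U_\infty^{w'}\|_2^2$ and, by \eqref{spec}, $\Var\langle\chi_i(X_{\sigma_i}-X_{r_0}),\nu_j\rangle$ are bounded in $\lambda$. The terms $\beta\sigma_i\theta_i$ contribute at most $\frac\delta2\log\lambda+O(1)$ to $|\langle U,\nu_j\rangle|$.
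\end{proof}

\subsection{Upper bound for the Laplace transform}

\begin{prop}\label{up}
We have $\pp>0$. Moreover, for admissible $f$ and all $a,r_0\ge0$,
\[
\limsup_{\lambda\to\infty}\lambda^{-q}\log\E\,\e^{-\lambda\sZ(f;X^a)}\le\pp\int f^q.
\]
\end{prop}

Given a control $w$, the controlled field at time $s\ge r_0$ is $Y_s\de X_s+U^w_s+(a-1)(X_{r_0}+U^w_{r_0})$. The main step is the following localization lemma, in which $\ind_\Delta$ acts on the space variable of $w$.

\begin{lem}\label{loc}
Fix a cube $\Delta$ and $M>0$. As $\lambda\to\infty$, uniformly in $T\ge2t$ and in controls with $\cost(w)\le M\lambda^q$,
\[
-\lambda\,\E\int_\Delta\phi_T(Y_T)\dd x\le\cost(w\ind_\Delta)+\big(\pp|\Delta|+o(1)\big)\lambda^q.
\]
\end{lem}

\begin{proof}
We may assume that the left-hand side is nonnegative. Write $N=\lambda^q=\e^{dt}$. Fix small $\ep,\delta,\eta>0$ and a large $\ell\ge1/\eta$. Constants $C$ without a subscript do not depend on these four parameters.

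\medskip\noindent\emph{Step 1: choice of a scale and of a grid.} By Young's inequality, the derivatives of order $d$ of the displacement satisfy $\|\nabla^dU^w_\sigma\|_2\le C\int_0^\sigma\e^{ds/2}\|w_s\|\dd s$. The same bound holds for $U^w_{r_0}$ when $\sigma\ge r_0$. Its square is at most
\[
C\e^{d\sigma}\int_0^\sigma\e^{-d(\sigma-s)/2}\|w_s\|^2\dd s.
\]
By averaging, there is a deterministic $\sigma\in[t/4,t/2]$ for which the last integral has expectation at most $CN/t$. Also $\E|\nabla^dX_\sigma(x)|^2\le C\e^{2d\sigma}\le C\e^{d\sigma}N^{1/2}$. So the coarse field $V\de Y_\sigma-\beta\sigma$ satisfies
\begin{equation}\label{coarse}
\E\int_\Delta|\nabla^dV|^2\le C\e^{d\sigma}N/t.
\end{equation}

Define
\[
\en(x)=\lambda\,\E[\phi_T(Y_T(x))\mid\F_\sigma],\qquad
c(x)=\E\Big[\int_\sigma^T\e^{ds}\langle\rho_{s,x},|w_s|\rangle^2\dd s\Bigm|\F_\sigma\Big].
\]
We have $\E\int c\le2MN$ by \eqref{bessel}, $\en\ge-CN-c$ by \eqref{point}, and $\E\int_\Delta\en\le0$ by assumption. Therefore $\E\int_\Delta(|\en|+c+N)\le CN$.

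Consider a grid of cubes $Q$ of side $\ell\e^{-\sigma}$. Let $Q_k$ be the set of points of $Q$ at distance at least $k\eta\ell\e^{-\sigma}$ from $\partial Q$, and let $L=\bigcup_Q(Q\setminus Q_5)$. By averaging over translations, we can fix the grid so that
\begin{equation}\label{layer}
\E\int_{L\cap\Delta}(|\en|+c+N)\le C\eta N.
\end{equation}

Put $n=N\e^{-d\sigma}\ge N^{1/2}$. Call $Q$ \emph{good} if
\[
Q\subset\Delta,\qquad\|\nabla^dV_Q\|_2^2\le n,\qquad|\{x\in Q:V(x)^2\le n/\eta\}|\ge\eta|Q|.
\]
This property is $\F_\sigma$-measurable. Let $\mathcal B$ be the part of $\Delta$ not covered by good cubes.

\medskip\noindent\emph{Step 2: there is almost no gain on $\mathcal B$.} The cubes that fail the first condition cover a volume $o(1)$ of $\Delta$. Since $\|\nabla^dV_Q\|_2^2=|Q|\int_Q|\nabla^dV|^2$, \eqref{coarse} shows that the cubes in $\Delta$ that fail the second have expected total volume at most $C\ell^{2d}/t=o(1)$. In a cube that fails the third, $|V|>\sqrt{n/\eta}$ outside a proportion $\eta$ of the volume.

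Let $r=t+r_\delta$ be as in \eqref{point}, and
\[
R\de Y_r-\beta r-V=X_r-X_\sigma-\beta(r-\sigma)+U^w_r-U^w_\sigma.
\]
By \eqref{bessel}, $\E\int_\Delta R^2\le Ct^2+C\e^{-d\sigma}\cost(w)\le Cn$. So the subset of $\Delta$ where $|R|>\frac12\sqrt{n/\eta}$ has expected volume at most $C\eta$. Altogether, $|Y_r-\beta r|\ge\frac12\sqrt{n/\eta}$ on $\mathcal B$, except on a set of expected volume $C\eta+o(1)$. Recall that $\omega$ is bounded and vanishes at infinity. Applying \eqref{point} conditionally on $\F_\sigma$, we obtain
\begin{equation}\label{bad}
-\E\int_{\mathcal B}\en\le\big(C_\delta\,\eta+2\delta M+o(1)\big)N.
\end{equation}

\medskip\noindent\emph{Step 3: each good cube gives a block.} Freeze the noise up to time $\sigma$ and let $Q$ be good. By the Poincar\'e and Sobolev inequalities, $V_Q$ is within $C\sqrt n$ of a polynomial of degree less than $d$, both in $H^d$ and uniformly. This polynomial is bounded by $C\sqrt{n/\eta}$ on a set of measure at least $\eta$. By the Remez inequality, its coefficients are at most $C_\eta\sqrt n$. Hence
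\[
\|V_Q\|_{H^d}+A\le C_\eta\sqrt n,\qquad\text{where }A\de\sup_Q|V|.
\]

Take smooth cutoffs with $\ind_{Q_5}\le\chi\le\ind_{Q_4}$ and $\ind_{Q_2}\le\chi'\le\ind_{Q_1}$, whose rescaled versions depend only on $\eta$. Set
\[
h=\chi A+\chi'(V-A),\qquad
w'_s=\ind_{s\in[\sigma,T]}\big(w_s\ind_{Q_4}+\min(w_s,0)\ind_{Q_2\setminus Q_4}\big).
\]
Together with $Q,\lambda,\sigma,T$, these form a block. We have $\lambda^q|Q|=\ell^dn$ and $\e^{d\sigma}|Q|+\|h_Q\|^2_{H^d}\le\ell^d+C_\eta n$. So the block is $\ep$-light if $\ell=\ell(\ep,\eta)$ and $\lambda$ are large.

Let $Y'_s=\beta\sigma+h+X_s-X_\sigma+U^{w'}_s$ and $\en'=\lambda\E[\phi_T(Y'_T)\mid\F_\sigma]$. For $s\ge\sigma$, the function $\rho_{s,x}$ is nonnegative and supported within distance $\frac12\eta\ell\e^{-\sigma}$ of $x$. Also $|w'|\le|w|$. We distinguish three regions.
\begin{itemize}
\item On $Q_5$ we have $Y'=Y$, so $\en'=\en$.
\item For $x\in Q_3\setminus Q_5$, we have $h(x)\le V(x)$, and $w'_s\le w_s$ on the support of $\rho_{s,x}$. Thus $Y'_T(x)\le Y_T(x)$, and Lemma \ref{mono} gives $\en'\le2\en+C(N+c)$.
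\item For $x\in Q\setminus Q_3$, we have $h(x)\le0$, and $w'_s\le0$ on the support of $\rho_{s,x}$. We apply Lemma \ref{mono} to $Y'$ and to the process $\beta\sigma+X_s-X_\sigma$, for which the mean of $\phi_T$ is $\phi_\sigma(\beta\sigma)=0$. This gives $\en'\le C(N+c)$.
\end{itemize}
Since the yield of the block is at most $\pp_\ep$, we deduce that
\[
-\int_Q\en\le\pp_\ep N|Q|+\frac12\,\E\Big[\int_\sigma^T\|w_s\ind_Q\|^2\dd s\Bigm|\F_\sigma\Big]+C\int_{Q\setminus Q_5}(|\en|+c+N).
\]
Sum over the good cubes, take expectations, and use \eqref{layer} and \eqref{bad}:
\[
-\E\int_\Delta\en\le\cost(w\ind_\Delta)+\big(\pp_\ep|\Delta|+(C+C_\delta)\eta+2\delta M+o(1)\big)N.
\]
It remains to choose $\ep$ and $\delta$ small, and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
By homogeneity, assume $f\le1$. By \eqref{mart}, Fatou's lemma and \eqref{BD}, it suffices to bound
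\[
-\lambda\,\E\int f\phi_T(Y_T)-\cost(w)
\]
uniformly in $w$ and in large $T$. By \eqref{stab} with $\delta=\frac12$, this quantity is negative unless $\cost(w)\le M\lambda^q$, for some $M=M(f)$. Write $f=\sum_ic_i\ind_{\Delta_i}+f'$ with finitely many disjoint cubes $\Delta_i$, $c_i>0$, $f'\ge0$ and $\int f'\le\eta$. Apply Lemma \ref{loc} to each $\Delta_i$ with parameter $c_i\lambda$, and \eqref{stab} to $f'$. As $\sum_i\cost(w\ind_{\Delta_i})\le\cost(w)$, we get the bound
\[
\Big(\pp\int f^q+C_\delta\,\eta+\delta M+o(1)\Big)\lambda^q.
\]
Let $\lambda\to\infty$, then $\eta\to0$, then $\delta\to0$.

To see that $\pp>0$, take $f=\ind_{[0,1]^d}$ and $\chi\in C_c^\infty$ equal to $1$ on $[0,1]^d$. By \eqref{steer} and \eqref{pin}, the displacement $\chi(\beta\sigma-1-X_\sigma)$ costs at most $C\e^{d\sigma}$. Hence \eqref{BD} and \eqref{mart} give
\[
\log\E\,\e^{-\lambda\sZ(f;X)}\ge\lambda\,\e^{-\beta}\e^{\frac{\beta^2}2\sigma}-C\e^{d\sigma}.
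\]
For $\lambda=2C\e^\beta\e^{\kappa\sigma}$, the right-hand side is a fixed positive multiple of $\lambda^q$. The upper bound just proved then forces $\pp>0$.
\end{proof}

\subsection{General fields}

We compare $\Gamma$ with the reference field. This is in the spirit of the decompositions of \cite{JSW,AJJ}, but we work with densities.

\paragraph{Comparison of laws.} Let $O$ be open, relatively compact in $D$, and contain $\supp f$. Let $\mathcal K$ be the closure of $C_c^\infty(O)$ in $H^{-d/2}(\R^d)$. By \eqref{spec}, the covariance of $X$ is an equivalent scalar product on $\mathcal K$. We use it to view covariances as operators on $\mathcal K$. A kernel that agrees on $O\times O$ with an element of $H^d(\R^{2d})$ defines a Hilbert--Schmidt operator, as one sees in Fourier variables. So the covariance $K_r$ of $X_r$ is Hilbert--Schmidt, and the covariance of $\Gamma$ is a Hilbert--Schmidt perturbation of $\Id$. Moreover, $K_r$ increases strongly to $\Id$.

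The null space of the covariance of $\Gamma$ is thus finite-dimensional, and possibly trivial. Let $\nu_1,\dots,\nu_m$ be a basis of it. By Lemma \ref{null}, $\nu_j\in L^2$. The vectors $(\langle\psi,\nu_j\rangle)_j$, for smooth $\psi$ supported in balls of any prescribed radius, span $\R^m$. We can therefore choose $\psi_1,\dots,\psi_m\in C_c^\infty$ with $\langle\psi_i,\nu_j\rangle=\ind_{i=j}$, all supported in a finite union $S$ of closed balls of arbitrarily small volume. Set
\[
\widetilde\Gamma\de\Gamma+\xi\cdot\psi,
\]
where $\xi$ is an independent standard Gaussian vector in $\R^m$. The covariance $\widetilde K=\Id+G$ of $\widetilde\Gamma$ is injective and $G$ is Hilbert--Schmidt, so $\widetilde K\ge c\,\Id$ for some $c>0$.

Since $G$ is compact, $K_r^{1/2}GK_r^{1/2}\to G$ in norm. Also $-K_r\le K_r^{1/2}GK_r^{1/2}\le\|G\|K_r$. Hence, given $\ep>0$, for $r_0$ large and $a^2=1+\|G\|$,
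\[
(1+\ep)^{-1}(\Id-K_{r_0})\le\widetilde K\le(1+\ep)\big(\Id+(a^2-1)K_{r_0}\big).
\]
The operators in parentheses are the covariances of $X^0$ and $X^a$, and they are invertible by \eqref{spec}.

Let $\tau(x)\de g(x,x)-g_*(0)$. This function is continuous, and by the trace theorem it agrees on $O$ with an element of $H^{d/2}(\R^d)$. Put $\Xi\de\widetilde\Gamma-\beta\tau$. Lemma \ref{dens} and H\"older's inequality now give the following. For every $p>1$, there are $r_0$ and $C$ such that, for all nonnegative functionals $F$ of the field in $O$,
\begin{equation}\label{compare}
C^{-1}\,\E\big[F(X^0)^{1/p}\big]^p\le\E F(\Xi)\le C\,\E\big[F(X^a)^p\big]^{1/p}.
\end{equation}

\paragraph{Identification of the derivative.} Let $\tilde f\de f\e^{\beta^2\tau/2}$, which is admissible. Since $\Var\Gamma^{(\ep)}-\Var X^{(\ep)}\to\tau$ uniformly on $O$,
\[
\sW_\alpha(\tilde f;\Gamma-\beta\tau)=W_\alpha\big(f\e^{(\alpha-\beta)^2\tau/2}\big)=\big(1+O((\alpha-\beta)^2)\big)W_\alpha(f).
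\]
Thus $Z(f)=\sZ(\tilde f;\Gamma-\beta\tau)$, and the limit exists in $L^1$ on one side if it does on the other.

The same discussion applies to the field $\widetilde\Gamma$, which satisfies \eqref{cov} and has a trivial null space. For that field, Lemma \ref{conv} and the right-hand inequality of \eqref{compare} show that the difference quotients converge in $L^1$, to a limit $\widetilde Z(f)$. The chaos of $\Gamma$ is the conditional expectation of that of $\widetilde\Gamma$ given $\Gamma$. So $Z(f)$ exists in $L^1$ and
\begin{equation}\label{jensen}
Z(f)=\E[\widetilde Z(f)\mid\Gamma].
\end{equation}
All this remains true if $\widetilde\Gamma$ is replaced by $\Gamma+\ep\,\xi\cdot\psi$ with any $\ep>0$.

\begin{proof}[Proof of Theorem \ref{gmc}]
We first show that
\begin{equation}\label{laplace}
\lim_{\lambda\to\infty}\lambda^{-q}\log\E\,\e^{-\lambda Z(f)}=\pp\int\tilde f^q.
\end{equation}

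\emph{Upper bound.} If $m=0$, then $Z(f)=\sZ(\tilde f;\Xi)$. By \eqref{compare} and Proposition \ref{up}, the upper limit is at most $p^{q-1}\pp\int\tilde f^q$, and we let $p\to1$. In general, we apply this to $\Gamma+\ep\,\xi\cdot\psi$, for which $\tau$ is replaced by $\tau+\ep^2\sum_j\psi_j^2$. We then use \eqref{jensen} and Jensen's inequality, and let $\ep\to0$.

\emph{Lower bound.} Fix $S$, then $p>1$, then $r_0$ as in \eqref{compare}. Since $\langle\Gamma,\nu_j\rangle=0$, the vector $\xi$ is a function of $\Xi$, namely $\xi_j(\Xi)=\langle\Xi+\beta\tau,\nu_j\rangle$. Therefore $Z(f)=F_1(\Xi)+F_2(\Xi)$, where
\[
F_1(\Xi)=\sZ(\tilde f\ind_{S^c};\Xi),\qquad F_2(\Xi)=\sZ\big(\tilde f\ind_S;\Xi-\xi(\Xi)\cdot\psi\big).
\]
Take the control given by Proposition \ref{low} for $\tilde f\ind_{S^c}$. Its displacement $U$ vanishes on $S$, and $\max_j|\xi_j(X^0+U)|\le2\delta\log\lambda$ with probability tending to $1$. By the last part of Lemma \ref{conv}, $\lambda^{-C\delta}F_2(X^0+U)$ is tight as $\lambda\to\infty$, with $C$ independent of $\delta$. So, for small $\delta$, the event $A=\{F_2>\delta\lambda^{q-1}\}$ has vanishing probability for the field $X^0+U$.

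Apply \eqref{BD} to $F=\lambda F_1+M\lambda^q\ind_A$, evaluated on $X^0$, where $M$ is a constant. For large $\lambda$,
\[
\exp\Big(\Big(\pp\int_{S^c}\tilde f^q-2\delta\Big)\lambda^q\Big)\le\E\,\e^{-F(X^0)}
\le\e^{\delta\lambda^q}\,\E\,\e^{-\lambda(F_1+F_2)(X^0)}+\e^{-M\lambda^q}\,\E\,\e^{-\lambda F_1(X^0)}.
\]
By Proposition \ref{unif}, the last term is at most $1$ if $M$ is large. The left-hand side tends to infinity if $|S|$ and $\delta$ are small. Letting $\delta\to0$ and using \eqref{compare}, we get
\[
\liminf_{\lambda\to\infty}\lambda^{-q}\log\E\,\e^{-\lambda Z(f)}\ge p^{1-q}\,\pp\int_{S^c}\tilde f^q.
\]
Letting $p\to1$ and $|S|\to0$ completes the proof of \eqref{laplace}.

\emph{From the Laplace transform to the tail.} Kasahara's Tauberian theorem \cite{Kas} states that, for a nonnegative variable $Y$ and $P\in(0,\infty)$, the relation $\log\E\e^{\lambda Y}\sim P\lambda^q$ is equivalent to $\log\p(Y>x)\sim-\gamma^{-1}(qP)^{1-\gamma}x^\gamma$. We apply it to $Y=Z(f)^-$, noting that $|\E\e^{\lambda Y}-\E\e^{-\lambda Z(f)}|\le1$. This proves the theorem, with
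\[
c_{d,\beta}=\frac1\gamma\Big(q\,\pp\,\e^{-q\frac{\beta^2}2g_*(0)}\Big)^{1-\gamma}.
\]
This constant involves neither $\Gamma$ nor $f$. It does not depend on $\rho$ either, since the tail does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Write $Z=Z(f)$ and $W=W_\beta(f)$. We have $\e^{\beta y}(Z+yW)=\sZ(\tilde f;\Gamma-\beta\tau+y)$ for $y\in\R$. Proposition \ref{unif} is uniform in $h$. Together with \eqref{compare}, and with Jensen's inequality as above if $m\ge1$, it gives
\[
\sup_{y\in\R}\p\big(\e^{\beta y}(Z+yW)<-x\big)\le C\e^{-cx^\gamma},\qquad x\ge0.
\]
It follows that
\[
\p\big(Z/W<-y-1\big)\le\p\big(W<\e^{-\beta y/2}\big)+C\exp\big(-c\,\e^{\gamma\beta y/2}\big).
\]
As $W$ has negative moments of all orders \cite{RV}, the right-hand side decays faster than any exponential in $y$.
\end{proof}

\appendix
\section{Appendix}

The first lemma follows Biggins' argument \cite{Big}.

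\begin{lem}\label{conv}
Let $f$ be bounded with compact support, let $h$ be continuous and $\F_r$-measurable, and let $1<p<\min(\gamma,2)$. Conditionally on $\F_r$, the difference quotients defining $\sZ(f;X+h)$ and the martingale $\int f\phi_T(h+X_T)$ converge in $L^p$ to the same limit.

If $\sup_{\supp f}|h|$ has all exponential moments, this also holds without conditioning. In that case, for $\psi_1,\dots,\psi_m\in C_c^\infty$, there is $C$ such that, for every random vector $\xi$ and every $R\ge0$,
\[
\E\big[\,|\sZ(f;X+h-\xi\cdot\psi)|\,\ind_{\max_j|\xi_j|\le R}\big]\le C\e^{CR}.
\]
\end{lem}

\begin{proof}
The conditional and unconditional arguments are identical. For $\alpha\in\mathbb C$, let $M_n^\alpha(f)=\int f\e^{\alpha(h+X_n)-\alpha^2n/2}$. For $n\ge r$, split $M_{n+1}^\alpha-M_n^\alpha$ over cubes of side $\e^{-n}$. The terms fall into a bounded number of families, each consisting of centered independent variables given $\F_n$. The Marcinkiewicz--Zygmund and Jensen inequalities give, locally uniformly in $\alpha$,
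\[
\E|M_{n+1}^\alpha(f)-M_n^\alpha(f)|^p\le C\|f\|_\infty^p\exp\Big(n\Big[-(p-1)d+\frac{p^2(\operatorname{Re}\alpha)^2-p\operatorname{Re}(\alpha^2)}2\Big]\Big).
\]
At $\alpha=\beta$, the bracket equals $-(p-1)(d-p\beta^2/2)<0$, so it is negative on a complex disc around $\beta$. By Cauchy's formula, on a smaller disc, $M_n^\alpha(f)$ converges in $L^p$, for the supremum norm in $\alpha$, to an analytic function $M^\alpha(f)$. Moreover $\|\sup_\alpha|M^\alpha(f)|\,\|_p\le C\|f\|_\infty$, with $C$ depending on $f$ only through a bounded set containing its support. For real $\alpha$, $M^\alpha(f)=\sW_\alpha(f;X+h)$ almost surely, because subcritical GMC does not depend on the approximation \cite{Sha,Ber}. The convergence statements follow by differentiating at $\beta$.

For the last statement, expand over multi-indices $k$:
\[
\sW_\alpha(f;X+h-\xi\cdot\psi)=\sum_k\frac{(-\alpha\xi)^k}{k!}M^\alpha(f\psi^k).
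\]
Take the supremum of each term over $\alpha$ in the disc and over $\max_j|\xi_j|\le R$. The expectations of these suprema sum to at most $C\e^{CR}$. We conclude with Cauchy's formula.
\end{proof}

\begin{lem}\label{dens}
Let $P_1,P_2$ be the laws of two Gaussian fields on $O$ whose means are restrictions of elements of $H^{d/2}(\R^d)$. Assume that their covariances $K^{(1)},K^{(2)}$ are bounded and invertible on $\mathcal K$, that $K^{(1)}-K^{(2)}$ is Hilbert--Schmidt, and that $K^{(1)}\le(1+\ep)K^{(2)}$. Then $P_1$ has a density in $L^k(P_2)$ for every $1<k<1+1/\ep$.
\end{lem}

\begin{proof}
Diagonalize $K^{(1)}$ with respect to $K^{(2)}$. The laws become $\bigotimes_i\mathcal N(m_i,1+a_i)$ and $\bigotimes_i\mathcal N(0,1)$, with $-1<a_i\le\ep$ and $\sum_i(a_i^2+m_i^2)<\infty$. The $k$-th moment of the density of the $i$-th coordinate is
\[
(1+a_i)^{\frac{1-k}2}\big(1-(k-1)a_i\big)^{-\frac12}\exp\Big(\frac{k(k-1)m_i^2}{2(1-(k-1)a_i)}\Big)=1+O(a_i^2+m_i^2).
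\]
So the martingale of finite-dimensional densities is bounded in $L^k$.
\end{proof}

\begin{lem}\label{null}
If $\nu\in\mathcal K$ and $\Var\langle\Gamma,\nu\rangle=0$, then $\nu\in L^2(\R^d)$.
\end{lem}

\begin{proof}
Let $O'\supset\overline O$ be open and relatively compact in $D$. Let $\tilde g\in H^{s_0}(\R^{2d})$ agree with $g(x,y)-g_*(x-y)$ on $O'\times O'$. The variable $\langle\Gamma,\nu\rangle=0$ is uncorrelated with $\Gamma$, so $K_**\nu=-\tilde g\nu$ on $O'$, where $\tilde g$ acts as an integral operator. This operator maps $H^{-b}$ to $H^{s_0-b}$ for $0\le b\le s_0$. Also, $K_**\nu$ is compactly supported and smooth outside $\overline O$. Hence $\nu\in H^{-b}$ implies $K_**\nu\in H^{s_0-b}$, and then $\nu\in H^{-b+s_0-d}$ by \eqref{spec}. Starting from $b=d/2$, we reach $L^2$ in finitely many steps, because $s_0>d$.
\end{proof}

\end{document}
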